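\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\DD}{\mathbb{D}}

\begin{document}
\title{Immersed monotone contractions and optimal\\ fixed point homotopies on Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma$ be a simple closed curve on a compact Riemannian surface of diameter $d$, contractible through curves of length less than $L$. We prove that $\gamma$ can be contracted to any of its points through loops based at that point of length less than $|\gamma|+L+2d<2L+2d$, and that this bound is optimal. Chambers and Rotman obtained $3L+2d+\epsilon$ assuming a conjecture on monotone contractions which was later disproved. We show that their conjecture becomes true, with no loss of length, if the disc being contracted is allowed to be immersed. We also give linear bounds for curves with self-intersections on all compact surfaces other than the sphere and the projective plane.
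\end{abstract}

\section*{Introduction.}

This article determines how much length is needed to hold one point of a simple closed curve fixed during a contraction. The tool is monotonicity. Throughout, $M$ is a compact connected Riemannian surface of diameter $d$, which may have boundary and need not be orientable. We write $|\gamma|$ for the length of a curve. A homotopy passes \emph{through curves of length less than $L$} if the supremum of their lengths is less than $L$. We use continuous homotopies of rectifiable curves, which can be smoothed at an arbitrarily small cost in length.

\begin{Def}
A contraction of the boundary of a Riemannian disc is \emph{monotone} if its curves are pairwise disjoint and, except for the final point, simple.
\end{Def}

Chambers and Rotman \cite{CR} proved a gluing theorem for monotone homotopies and made two conjectures. The first was proved by E.~Chambers, G.~Chambers, de Mesmay, Ophelders and Rotman, building on a theorem of Chambers and Liokumovich. We will use both results.

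\begin{Thm}[\cite{CL}]\label{thm:CL}
If a simple closed curve on a Riemannian surface is contractible through curves of length less than $L$, then it has such a contraction in which every curve but the last is simple.
\end{Thm}

\begin{Thm}[\cite{CCMOR}]\label{thm:CCMOR}
\emph{(a)} If the boundary of a Riemannian disc is contractible in the disc through curves of length less than $L$, then it has a monotone contraction through such curves.

\emph{(b)} If a Riemannian $2$-sphere has a degree one sweepout by curves of length less than $L$, then some diffeomorphism from the round sphere onto it takes every parallel to a curve of length less than $L$.
\end{Thm}

The second conjecture \cite[Conjecture 0.3]{CR} concerns any simple curve $\gamma$ that is contractible through short curves. It asks for a disc in $M$ which contains $\gamma$ and has a monotone contraction through equally short curves. A counterexample is given in \cite{CCMOR}. Our first theorem shows that the only obstruction is the requirement that the disc be embedded.

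\begin{Thm}\label{thm:cover}
Let $\gamma$ be a smooth simple closed curve in the interior of $M$, contractible through curves of length less than $L$. Then there are a Riemannian disc $N$ and a local isometry $N\to M$ such that
\begin{enumerate}
\item $\partial N$ has a monotone contraction through curves of length less than $L$;
\item some disc in $M$ bounded by $\gamma$ lifts to the interior of $N$.
\end{enumerate}
\end{Thm}

\subsection{Fixed point contractions}

Assuming their second conjecture, Chambers and Rotman showed that on a closed surface $\gamma$ can be contracted through based loops of length at most $3L+2d+\epsilon$ \cite[Theorem 0.9]{CR}. When $M$ is a disc and $\gamma=\partial M$, the bound $L+2d$ follows from Theorem \ref{thm:CCMOR}. For other curves the counterexample left, as far as we know, no proved bound in terms of $L$ and $d$ alone. The estimates of \cite{LNR, P} involve the area, and those of \cite{BCRS} involve curvature and volume. Our main theorem removes the conjectural hypothesis and lowers the bound.

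\begin{Thm}\label{thm:main}
Let $\gamma$ be a smooth simple closed curve in $M$, contractible through curves of length less than $L$. For every $q\in\gamma$, there is a contraction of $\gamma$ to $q$ through loops based at $q$ of length less than
$$|\gamma|+L+2d,$$
and in particular less than $2L+2d$.
\end{Thm}

The bound cannot be lowered for any values of the three parameters.

\begin{Thm}\label{thm:sharp}
Let $0<\ell<L$ and $d,\epsilon>0$. There are a Riemannian torus of diameter less than $d$, a simple closed curve $\gamma$ on it with $|\gamma|<\ell$, and a point $q\in\gamma$, such that $\gamma$ is contractible through curves of length less than $L$, but every contraction based at $q$ contains a loop longer than $\ell+L+2d-\epsilon$.
\end{Thm}

A separate argument, which does not use monotonicity, applies to curves that are not simple.

\begin{Thm}\label{thm:nonsimple}
Let $\gamma$ be any smooth closed curve in $M$, contractible through curves of length less than $L$. Then $\gamma$ is contractible through loops based at $\gamma(0)$ of length less than
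\begin{enumerate}
\item $|\gamma|+L+4d$, if $\partial M\neq\emptyset$;
\item $2|\gamma|+L+4d$, if $M$ is closed and is neither $S^2$ nor $\mathbb{R}P^2$.
\end{enumerate}
\end{Thm}

We do not know whether the bound of Theorem \ref{thm:main} holds for non-simple curves, and we prove no bound for them on $S^2$ or $\mathbb{R}P^2$.

Several ingredients are borrowed. Shortcutting a homotopy along a shortest curve in an annulus is the idea behind the gluing theorem of \cite{CR}. Our chains are essentially the zigzags of \cite{CCMOR}, and Lemma \ref{lem:exchange} is modelled on the removal of meandering in that paper. We use it in the manner of Whitehead's peak reduction, to make the lengths along a chain non-increasing. The immersed disc comes from a tower of coverings, as in Papakyriakopoulos' proof of Dehn's lemma \cite{Pa}. Lemma \ref{lem:climb} is a form of the graph argument in \cite[Section 2]{CR}. Theorem \ref{thm:sharp} combines the long finger of \cite{CR} with the discs of Frankel and Katz \cite{FK}.

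\section{Proof of Theorem \ref{thm:cover}}

\subsection{Steps and chains}

We first work in a Riemannian $2$-sphere $S$. Fix $L'>0$, and call a homotopy \emph{short} if its curves have length at most $L'$. A \emph{polygon} is a simple closed broken geodesic. In this subsection and the next, a \emph{disc} $D$ is a closed region bounded by a polygon. Its interior is $D^\circ$, and its \emph{complement} is the disc $S\setminus D^\circ$.

For discs $D'\subset D$, put $A(D,D')=A(D',D)=D\setminus D'^\circ$. We call this set an annulus, although $\partial D$ and $\partial D'$ may meet. It is a connected polyhedron whose complement in $S$ consists of two open discs. Hence its fundamental group is $\mathbb Z$, generated by either boundary curve. The \emph{degree} of a closed curve in the annulus is its class in this group, and the curve is \emph{essential} if its degree is nonzero.

In a finite metric graph, a closed curve which is homotopic to a simple cycle, or to a point, can be deformed to it within the graph without exceeding its initial length. We call this \emph{tightening}. A curve homotopic to a nonzero multiple of a simple cycle is at least as long as that cycle.

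\begin{Lem}\label{lem:retract}
Let $c$ be a shortest essential curve in $A=A(D,D')$. Then $c$ bounds a disc lying between $D$ and $D'$, and there is a retraction $A\to c$ which does not increase lengths.
\end{Lem}

\begin{proof}
A shortest curve of degree $k$ is a broken geodesic. Cutting it at its multiple points decomposes it into simple loops, each of degree $0$ or $\pm1$. Thus $c$ is a polygon separating the two complementary discs of $A$, and every curve of degree $k$ has length at least $|k||c|$.

Let $\tilde c:\mathbb R\to\tilde A$ be a unit speed lift of $c$ to the universal cover. Suppose a path of length $\lambda$ joins $\tilde c(s)$ to $\tilde c(s')$, where $s<s'$. Continue it along $\tilde c$ to $\tilde c(s+k|c|)$, for a large integer $k$. The result projects to a closed curve of degree $k$, so $\lambda\geq s'-s$. Consequently
$$g(z)=\inf_{s\in\mathbb R}\big(s+\operatorname{dist}_{\tilde A}(z,\tilde c(s))\big)$$
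is finite and $1$-Lipschitz, and $g(\tilde c(s))=s$. The generating deck transformation adds $|c|$ to $g$. So $\tilde c\circ g$ descends to the required retraction.
\end{proof}

\begin{Def}
A \emph{step} from $D$ to $D'$, where one of these discs contains the other, is a short homotopy from $\partial D$ to $\partial D'$ inside $A(D,D')$. It is \emph{inward} if $D'\subset D$, and \emph{outward} otherwise. It is \emph{descending} if $\partial D'$ is a shortest essential curve in $A(D,D')$, and \emph{ascending} if $\partial D$ is. A \emph{chain} is a finite sequence of consecutive steps. A disc $D$ is \emph{terminal} if $\partial D$ has a short contraction inside $D$.
\end{Def}

Steps need not be monotone. Reversing an ascending step gives a descending one. Replacing both discs by their complements changes neither the annulus nor the property of being ascending or descending. If $D'\subset D$ and $\partial D'$ is shortest in $A(D,D')$, then the map of Lemma \ref{lem:retract}, extended by the identity, is a retraction $D\to D'$ which does not increase lengths.

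\begin{Lem}\label{lem:split}
Given a step from $D$ to $D'$, let $D''$ be a disc between them whose boundary is a shortest essential curve in $A(D,D')$. Then there are a descending step from $D$ to $D''$ and an ascending step from $D''$ to $D'$.
\end{Lem}

\begin{proof}
Compose the homotopy with the map which fixes $A(D,D'')$ and retracts $A(D'',D')$ onto $\partial D''$. It now ends at a curve of degree one in $\partial D''$, which we tighten. The second step is obtained in the same way.
\end{proof}

\subsection{Descending chains}

\begin{Lem}\label{lem:exchange}
Suppose that $D_1,D_2\subset D$, and that there are descending steps from $D$ to $D_1$ and to $D_2$. Then there is a descending step from $D_1$ to a disc $D_1'$ for which one of the following holds:
\begin{enumerate}
\item $D_1'$ is terminal;
\item $K=D_1'\cap D_2$ is a disc, and there are descending steps from $D_1'$ to $K$ and from $D_2$ to $K$.
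\end{enumerate}
The new annuli, and the terminal disc in the first case, lie in $A(D,D_1)\cup A(D,D_2)$.
\end{Lem}

\begin{proof}
Consider the finitely many discs between $D_1$ and $D$ whose boundary lies in the graph $\partial D_1\cup\partial D_2$ and has length $|\partial D_1|$. Let $D_1'$ be maximal among them under inclusion. Lemma \ref{lem:split} gives descending steps to $D_1'$ from both $D$ and $D_1$. From now on we write $D_1$ for $D_1'$.

Put $G=\partial D_1\cup\partial D_2$, $K=D_1\cap D_2$ and $A_i=A(D,D_i)$. Let $h_i$ be the step from $D$ to $D_i$, and let $r_i:D\to D_i$ be the retraction. Note that $r_1(\partial D)$ tightens to $\partial D_1$.

If $K$ has empty interior, then $D_2\subset A_1$ and $D_1\subset A_2$. So $r_1(\partial D_2)$ is contractible in $\partial D_1$. Tightening both ends of $r_1\circ h_2$ shows that $D_1$ is terminal. We therefore assume that $K$ has nonempty interior.

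\medskip\noindent\emph{$K$ is connected.}
If not, then $\partial D_1$ meets $\partial D_2$, so $G$ is connected, and $G$ meets every component of $K$. Let $\pi$ be a shortest path in $G$ joining two different components. The map $r_2$ takes $G$ into $G$ and fixes the ends of $\pi$, so we may assume that $\pi\subset D_2$. Then $\pi$ must leave $D_1$. It thus has a subarc $a$ outside $D_1$ with distinct endpoints on $\partial D_1$.

These endpoints divide $\partial D_1$ into arcs $b$ and $b'$, named so that $a\cup b'$ bounds a disc in $D$ strictly containing $D_1$. Since $\partial D_1$ is shortest in $A_1$, we have $|a|\geq|b|$. Equality would contradict the maximality of $D_1$. So replacing $a$ by $b$ shortens $\pi$, a contradiction.

\medskip\noindent\emph{$K$ is a disc.}
Let $v$ lie in the closure of the interior of $K$. The directions at $v$ pointing into $D_i$ form a closed arc or the whole circle, and the two sets of directions overlap in a set with interior. Suppose their intersection is disconnected. Then they are two arcs covering the circle. Hence $v\in D^\circ$, and one of the $D_i$ has a corner of angle greater than $\pi$ at $v$. Cutting across the complementary angle shortens $\partial D_i$ within $A_i$, which is impossible.

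So $K$ is a single sector, or a full neighbourhood, near $v$. The closure of the interior of $K$ is therefore open in $K$, and equals $K$. Thus $K$ is a connected surface. The set $S\setminus K$ is connected, being the union of two open discs containing $S\setminus D$. Hence $K$ is a disc.

\medskip\noindent\emph{The steps to $K$.}
We have $A(D_2,K)\subset A_1\cup\partial K$. Therefore
\begin{equation}\label{eq:graph}
r_1 \text{ maps } A(D_2,K) \text{ into the graph } \partial D_1\cup\partial K, \text{ and fixes } \partial K.
\end{equation}
The homotopy $r_1\circ h_2$ lies in $A(D_1,K)$. By \eqref{eq:graph}, its last curve $r_1(\partial D_2)$ is homotopic to $\partial K$ in the graph $\partial D_1\cup\partial K$. Tightening both ends gives a step from $D_1$ to $K$.

If $e$ is an essential curve in $A(D_2,K)$, then by \eqref{eq:graph} the curve $r_1(e)$ is homotopic in the same graph to a nonzero multiple of $\partial K$. So $|e|\geq|r_1(e)|\geq|\partial K|$.

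Interchanging the indices in these two arguments gives a step from $D_2$ to $K$, and shows that $\partial K$ is shortest in $A(D_1,K)$. Both steps are thus descending.
\end{proof}

\begin{Lem}\label{lem:descend}
Suppose there is a chain from $D_0$ to a terminal disc, and that its annuli and its last disc lie in a set $W$. Then there is a chain of descending steps from $D_0$, or from its complement, to a terminal disc, with all of its discs in $W$.
\end{Lem}

\begin{proof}
We only allow annuli and terminal discs which lie in $W$. Every construction below respects this. Call a disc \emph{good} if a chain of descending steps leads from it to a terminal disc or to the complement of one. A disc is good if and only if its complement is.

We claim that if there is an ascending step from $D_1$ to a good disc $D$, then $D_1$ is good. We use induction on the number $n$ of steps in a descending chain witnessing that $D$ is good.

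Let $n=0$. Passing to complements if necessary, $D$ is terminal. If $D\subset D_1$, then $D_1$ is terminal by concatenation. If $D_1\subset D$, we apply the retraction $D\to D_1$ to the contraction of $\partial D$ and tighten its first curve. Again $D_1$ is terminal.

Let $n>0$, and let the first step of the chain lead from $D$ to $D_2$. Suppose first that $D$ lies between $D_1$ and $D_2$. Concatenation gives a step from $D_1$ to $D_2$. Lemma \ref{lem:split} replaces it by a descending step to some $D''$, followed by an ascending step to $D_2$. By induction $D''$ is good, and so is $D_1$.

Otherwise, passing to complements if necessary, $D_1,D_2\subset D$, and Lemma \ref{lem:exchange} applies. In its first case $D_1$ is good. In its second case there is an ascending step from $K$ to $D_2$, so $K$ is good by induction. Two descending steps lead from $D_1$ to $K$, which proves the claim.

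By Lemma \ref{lem:split} and the claim, a disc joined to a good disc by any step is good. Hence $D_0$ is good. If its descending chain ends at the complement of a terminal disc, we take complements throughout. Each disc of the resulting chain lies in the union of the later annuli and the terminal disc, and so in $W$.
\end{proof}

\subsection{Construction of the immersed disc}

A descending chain may still alternate between inward and outward steps. We will use each outward step as a retraction, applied to the whole of the homotopy constructed before it.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
\textbf{Step 1. A descending chain.}
Push the contraction into the interior of $M$, and lift it to the universal cover $\tilde M$ of the interior. This is a plane or a sphere. By Theorem \ref{thm:CL}, the lift $\tilde\gamma$ is isotopic through curves of length less than $L$ to a curve in a small coordinate ball. Shrinking that curve further, we may continue the isotopy until it ends at a small round circle.

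For two close values of the time parameter, one curve of the isotopy is a $C^1$-small normal graph over the other. A parallel copy of the latter, pushed just beyond the graph, is disjoint from both curves. Linear interpolation joins it to each of them within the annulus between them. Do this along a fine subdivision of the time interval, and then replace the finitely many curves by inscribed polygons. For some $L'<L$ we obtain a chain from a disc $D_0$ to a small terminal disc.

We take the polygons so fine that a piecewise smooth homeomorphism $\Phi$ of $\tilde M$ carries $\partial D_0$ to $\tilde\gamma$ and multiplies lengths by at most a constant less than $L/L'$.

If $\tilde M$ is a sphere, let $W=S=\tilde M$. If it is a plane, let $W$ be a compact disc containing the chain, and obtain $S$ by capping off a larger disc. Lemma \ref{lem:descend} gives a chain of descending steps $D_0,\dots,D_n$ in $\tilde M$, with $D_n$ terminal and $\partial D_0$ unchanged.

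\medskip\noindent\textbf{Step 2. The tower.}
Consider surfaces $V$ without boundary, with a local isometry $V\to\tilde M$ and lifts of $D_0,\dots,D_n$ to $V$ in which consecutive discs are still nested. One example is $V=\tilde M$. Let $N$ be the union of the lifts. Fix a triangulation of $\bigcup D_i\subset\tilde M$ in which every $D_i$ is a subcomplex. It lifts to $N$, and the number of simplices of $N$ is bounded by the sum of the numbers of simplices of the $D_i$. Choose $V$ and the lifts so as to maximize this number.

Then $N$ is simply connected. Indeed, let $U$ be an open regular neighbourhood of $N$ in $V$. Lift the discs one after another to the universal cover of $U$, keeping consecutive ones nested. Their union maps simplicially onto $N$, and by maximality this map is a homeomorphism. So the inclusion $N\to U$ lifts to the universal cover, and $\pi_1(N)$ is trivial.

The union of the open discs is connected and dense in $N$, so $N$ has no cut point. In a simply connected complex, a vertex with disconnected link is a cut point. Hence $N$ is a surface, and so it is a disc or a sphere. Each step takes place in the larger of its two discs, so the entire chain lifts to $N$. We keep the notation $D_i$ for the lifts.

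\medskip\noindent\textbf{Step 3. Removing the outward steps.}
Put $E_i=N\setminus D_i^\circ$ and $G=\bigcup_i\partial D_i$. We construct maps $R_i:E_0\to E_i$ which do not increase lengths, together with short homotopies $H_i$ in $E_i$ from $R_i(\partial D_0)$ to $\partial D_i$. Start with the identity map and the constant homotopy.

If the step from $D_i$ to $D_{i+1}$ is inward, then $E_{i+1}=E_i\cup A(D_i,D_{i+1})$. Let $R_{i+1}=R_i$, and let $H_{i+1}$ be $H_i$ followed by this step.

If it is outward, then $E_i=E_{i+1}\cup A(D_i,D_{i+1})$. Since the step is descending, Lemma \ref{lem:retract} retracts this annulus onto $\partial D_{i+1}$. Extend this by the identity to $r:E_i\to E_{i+1}$. Let $R_{i+1}=r\circ R_i$, and let $H_{i+1}$ be $r\circ H_i$ followed by the tightening of $r(\partial D_i)$ to $\partial D_{i+1}$.

The map $R=R_n$ takes $E_0$ into the graph $G$. Indeed, each retraction $r$ takes points of $G$ into $G$. A point $x\in E_0\setminus G$ lies in some $D_j$, and we take the least such $j$. Then $j>0$ and the step to $D_j$ is outward. The earlier retractions fix $x$, and this one sends it to $\partial D_j$.

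Also, $\partial N$ lies in $G$ and in every $E_i$, so $R$ fixes it. Finally, $H_n$ followed by the contraction in $D_n$ is a short contraction of $R(\partial D_0)$ in $N$.

\medskip\noindent\textbf{Case A. $N$ is a disc.}
The curves $\partial D_0$ and $\partial N$ are homotopic in $E_0$. Applying $R$, we see that $R(\partial D_0)$ is homotopic to $\partial N$ in $G$, and so tightens to it. Thus $\partial N$ has a short contraction in $N$.

Compose $V\to\tilde M$ with $\Phi$, and give $V$ the smooth structure and metric pulled back by the composition. Enlarge $N$ slightly to a smooth disc containing it in its interior. The new boundary is contractible in this disc through curves of length less than $L$, and Theorem \ref{thm:CCMOR}(a) gives a monotone contraction.

The disc $\Phi(D_0)\subset\tilde M$ is bounded by $\tilde\gamma$ and lifts to the interior of $N$. If $\tilde M$ is a plane or $M=S^2$, it projects homeomorphically to a disc bounded by $\gamma$. If $M=\mathbb RP^2$, the disc bounded by $\gamma$ has two disjoint lifts to $\tilde M$, and $\Phi(D_0)$ contains one of them.

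\medskip\noindent\textbf{Case B. $N$ is a sphere.}
Then $N=\tilde M$ and $E_0$ is a disc, so $R(\partial D_0)$ tightens to a point in the graph $G\cap E_n$. Combined with the contraction above, this gives a sweepout by short curves. Only the final contraction of $\partial D_n$ inside $D_n$ meets $D_n^\circ$, so the sweepout has degree $\pm1$.

Apply Theorem \ref{thm:CCMOR}(b). After a small perturbation, the north pole does not lie over $\gamma$. Redefine $N$ to be the complement of a small north polar cap, with the monotone contraction given by the parallels. The sphere $\tilde M$ contains two discs with disjoint interiors, each projecting homeomorphically to a disc bounded by $\gamma$. These are the two sides of $\gamma$ if $M=S^2$, and the two lifts if $M=\mathbb RP^2$. One of them lies in the interior of $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\DD$ be the closed unit disc. We regard a smooth contraction as a map $H:\DD\to M$, smooth in polar coordinates, whose curves are the images of the circles centred at $0$. We write $H_z$ for the image of the circle through $z$, as a loop based at $H(z)$. A bar denotes a reversed path.

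We will use the mountain climbing theorem \cite{W}. It states that if $f,g:[0,1]\to[0,1]$ are piecewise linear and fix $0$ and $1$, then there are continuous $a,b:[0,1]\to[0,1]$ fixing $0$ and $1$ with $f\circ a=g\circ b$.

\begin{Lem}\label{lem:climb}
Let $H$ be a smooth contraction through curves of length less than $L$, and let $\beta$ be a Jordan curve in the interior of $\DD$ which misses $0$. Then $\beta$ can be divided into two arcs $P,Q$ with common endpoints $z_0,z_1$ so that the following holds. There are paths $a$ in $P$ and $b$ in $Q$ from $z_0$ to $z_1$, and a continuous family of paths $\omega_u$ from $H(a(u))$ to $H(b(u))$, $u\in[0,1]$, of length less than $L$. The path $\omega_1$ is constant. The path $\omega_0$ is constant if $\beta$ does not surround $0$, and is $H_{z_0}$, up to orientation, if it does.
\end{Lem}

\begin{proof}
Suppose first that $\beta$ is piecewise linear in polar coordinates, and that the radius has a unique maximum $z_0$ and a unique minimum $z_1$ on it. The mountain climbing theorem gives paths $a,b$ such that $a(u)$ and $b(u)$ always have the same radius. Restrict them to the interval from the last time that both are at $z_0$ to the next time that both are at $z_1$. Then $a(u)\neq b(u)$ for $0<u<1$.

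Let $\theta(u)$ be the angle from $a(u)$ to $b(u)$, chosen continuously with $\theta(1)=0$. It avoids $2\pi\mathbb Z$ for $0<u<1$, so $|\theta|\leq2\pi$. Let $\omega_u$ be the image of the circular arc of angle $\theta(u)$ starting at $a(u)$. Up to sign, $\theta(0)/2\pi$ is the winding number of $\beta$ about $0$, as required.

In general, approximate $\beta$ uniformly by a Jordan curve $\beta'$ of this kind. Extend each path $\omega_u$ for $\beta'$ by small paths to the images of the corresponding points of $\beta$. At $u=0$ and $u=1$, remove these extensions by sliding the relevant point of $\beta'$ back to $\beta$. The added length is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L$ can be decreased slightly, we may ignore arbitrarily small errors. In particular, we may push $\gamma$ into the interior of $M$. Take $N$ from Theorem \ref{thm:cover}, and identify the disc $B$ bounded by $\gamma$ with its lift to $N$. The monotone contraction is a homeomorphism $H:\DD\to N$. After a small perturbation, its final point $p=H(0)$ is not on $\gamma$.

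If $p\notin B$, let $\gamma'=\gamma$. If $p\in B$, a shortest path in $M$ from $p$ to $\gamma$ stays in $B$ and has length at most $d$. Move its end slightly, if necessary, so that it misses $q$. Push a thin finger of $\gamma$ along this path until it has passed over $p$, and call the result $\gamma'$. This homotopy fixes $q$ and, up to a small error, has curves of length at most $|\gamma|+2d$. In both cases $\beta=H^{-1}(\gamma')$ is a Jordan curve which neither meets nor surrounds $0$.

Apply Lemma \ref{lem:climb}, and identify $\beta$ with $\gamma'$. We may assume that $q\in P$. Let $P_0$ and $P_1$ be the subarcs of $P$ from $q$ to $z_0$ and to $z_1$. Both $\omega_0$ and $\omega_1$ are constant, so we may reverse the parameter $u$ if necessary and assume that
$$|P_1|\leq|P_0|.$$
Consider the loop which goes from $q$ to $a(u)$ along $P$, follows $\omega_u$, goes from $b(u)$ to $z_1$ along $Q$, and returns to $q$ along $\bar P_1$. It depends continuously on $u$, and its length is less than
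$$|P_0|+L+|Q|+|P_1|=|\gamma'|+L .$$
For $u=0$ it is $\gamma'$, up to orientation. For $u=1$ it is $P_1*\bar P_1$, which contracts along itself. Projecting to $M$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

For a Riemannian disc $F$, let $w(F)$ be the infimum of the numbers $\lambda$ such that $\partial F$ is contractible in $F$ through curves of length less than $\lambda$. Frankel and Katz \cite{FK} showed that $w(F)/\max\{|\partial F|,\operatorname{diam}F\}$ can be arbitrarily large.

\medskip\noindent\textbf{The surface.}
Fix $\delta>0$ much smaller than $\ell$, $d$ and $\epsilon$. In a flat torus of diameter less than $\delta$, take a geodesic segment of irrational slope and of length $\ell/2-\delta$, starting at a point $q$. It is embedded. Let $\Delta$ be a disc about its other end, of radius $\eta\ll\delta$, which meets the segment in a single radius. Let $\gamma$ be a smooth simple curve through $q$ which runs along both sides of the segment and once around $\Delta$. We can arrange that $|\gamma|<\ell$.

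Replace $\Delta$ by a finger: the graph of a radially non-increasing bump function of height $d-3\delta$ which is constant on a small central disc $U$. By scaling, choose a disc $F$ with $w(F)=L-\delta$ whose diameter and boundary length $2\pi r$ are as small as we please. Remove the central disc of radius $r$ from $U$, and glue in $F$. We continue to write $U$ for the modified top of the finger.

The resulting torus $M$ has diameter less than $d$ if $\eta$ and $F$ are small. Its metric is continuous, and can be smoothed with an arbitrarily small relative change in all lengths. All the estimates here leave room for this.

We can pull $\gamma$ along the segment until it is a circle around $\Delta$, slide it up the finger to $\partial F$, and contract it in $F$. The curves used have length less than $L$.

\medskip\noindent\textbf{The lower bound.}
Put $T=\ell+L+2d$. It suffices to consider a contraction based at $q$ through loops of length at most $T$. Lift it to the universal cover, starting from a lift $\tilde\gamma$ based at $\tilde q$. This curve encloses exactly one lift $\tilde U\supset\tilde F$ of $U\supset F$.

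A path from $\tilde q$ to $\tilde U$ must reach the foot of the corresponding finger and then climb it. The other fingers provide no shortcuts. Hence
\begin{equation}\label{eq:far}
\operatorname{dist}(\tilde q,\tilde U)\geq(\ell/2-\delta-\eta)+(d-3\delta)\geq \ell/2+d-5\delta.
\end{equation}

Extend the polar angle on $\tilde U\setminus\tilde F$ to a smooth map $\theta$ from the complement of $\tilde F$ to $\mathbb R/2\pi\mathbb Z$, constant on each of the other lifts of $U$. Outside $\tilde U$, this map can be chosen before $F$ is. Define $f$ to be the identity on $\tilde F$, and to send any other point $x$ to the point of $\partial\tilde F$ with angle $\theta(x)$.

On $\tilde U$, the map $f$ does not increase lengths. Outside $\tilde U$, in the bounded region which our loops can reach, it multiplies lengths by at most $Cr$, where $C$ does not depend on $F$. Choose $F$ so that $CrT<\delta$.

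Applying $f$ to the lifted contraction gives a contraction of $f(\tilde\gamma)$ in $\tilde F$. This curve lies in $\partial\tilde F$, has degree $\pm1$ and length less than $\delta$, and so tightens to $\partial\tilde F$. Since $w(F)=L-\delta$, some loop $c$ of the lifted contraction satisfies $|f(c)|>L-2\delta$.

The part of $c$ outside $\tilde U$ contributes less than $\delta$ to $|f(c)|$, so the part inside $\tilde U$ is longer than $L-3\delta$. The loop also travels from $\tilde q$ to $\tilde U$ and back. By \eqref{eq:far},
$$|c|>\ell+L+2d-13\delta>\ell+L+2d-\epsilon.$$
This proves Theorem \ref{thm:sharp}. \qed

\section{Proof of Theorem \ref{thm:nonsimple}}

The first part of the theorem is the case $\rho=d$ of the following lemma. As before, we ignore arbitrarily small errors.

\begin{Lem}\label{lem:spine}
Suppose that every point of $M$ lies within distance $\rho$ of $\partial M$. If a closed curve $\gamma$ is contractible through curves of length less than $L$, then it is contractible through loops based at $q=\gamma(0)$ of length less than $|\gamma|+L+4\rho$.
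\end{Lem}

\begin{proof}
Moving along the geodesics normal to $\partial M$ deforms $M$ onto the cut locus of $\partial M$, by paths of length at most $\rho$. The cut locus is compact and has empty interior, so it can be pushed into the $1$-skeleton $\Gamma$ of a fine triangulation. Thus the identity of $M$ is homotopic to a map $\varphi:M\to\Gamma$ with tracks of length at most $\rho$, up to a small error.

Let $H:\DD\to M$ be the contraction. Take a simplicial approximation of $\varphi\circ H$ for a triangulation of $\DD$ with $0$ as a vertex. The preimage of the midpoints of the edges of $\Gamma$ consists of disjoint circles and of arcs with ends on $\partial\DD$. These cut $\DD$ into connected pieces, each of which is mapped close to one vertex of $\Gamma$. A piece which misses $\partial\DD$ is surrounded by one of its boundary circles.

If none of the circles surrounds $0$, let $C$ be the closed piece containing $0$. Otherwise let $\beta$ be the outermost circle surrounding $0$, and let $C$ be the closed piece just outside $\beta$. In both cases $C$ contains a point $x\in\partial\DD$.

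The tracks give paths $\pi_z$ from $H(z)$ to one fixed vertex, depending continuously on $z\in C$, of length at most $\rho$. Let $\alpha$ be the shorter arc of $\gamma$ from $q$ to the parameter $x$, and put
$$\tau_z=\alpha*\pi_x*\bar\pi_z,\qquad |\tau_z|\leq|\gamma|/2+2\rho .$$
By inserting doubled paths, we deform $\gamma$ to $\tau_x*H_x*\bar\tau_x$. Moving $z$ along any path in $C$ then gives a homotopy of based loops $\tau_z*H_z*\bar\tau_z$, of length less than $|\gamma|+L+4\rho$.

In the first case, we move $z$ to $0$ and contract $\tau_0*\bar\tau_0$ along itself. In the second case, we apply Lemma \ref{lem:climb} to $\beta\subset C$ and move $z$ to $z_0$. We continue with the loops $\tau_{a(u)}*\omega_u*\bar\tau_{b(u)}$, reversed if necessary. They satisfy the same bound, and they end at $\tau_{z_1}*\bar\tau_{z_1}$, which contracts along itself.
\end{proof}

For the second part, lift the contraction to the universal cover, which is a plane. We may assume that the lift $\tilde\gamma$ is a broken geodesic in general position. Each of its edges then borders the unbounded complementary region on at most one side. So $\tilde\gamma$ lies in a polygonal disc $D'$ with $|\partial D'|\leq|\gamma|$, up to a small error. Let $D$ be a polygonal disc containing $D'$ and the whole contraction. Let $B$ be the disc bounded by a shortest essential curve in $A(D,D')$. By Lemma \ref{lem:retract}, $\tilde\gamma$ is contractible within $B$ through curves of length less than $L$.

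The cover is noncompact and has a compact quotient, so it contains a line, that is, a complete geodesic which minimizes between any two of its points. Given $z\in B$, some translate of this line contains a point $y$ within distance $d$ of $z$. If $y\notin B$, then $z$ is within $d$ of $\partial B$. If $y\in B$, then $y$ lies on a minimizing chord of $B$, whose length is at most $|\partial B|/2\leq|\gamma|/2$. In either case $z$ is within $d+|\gamma|/4$ of $\partial B$.

Enlarge $B$ slightly to a smooth disc, and apply Lemma \ref{lem:spine} with $\rho=d+|\gamma|/4$. Projecting to $M$ gives the bound $2|\gamma|+L+4d$. \qed

\begin{thebibliography}{CCMOR}

\bibitem[BCRS]{BCRS} I. Beach, H. Contreras Peruyero, R. Rotman and C. Searle, \emph{Linear bounds for the lengths of geodesics on manifolds with curvature bounded below}, arXiv:2410.10975.

\bibitem[CCMOR]{CCMOR} E. W. Chambers, G. R. Chambers, A. de Mesmay, T. Ophelders and R. Rotman, \emph{Constructing monotone homotopies and sweepouts}, J. Differential Geom. 119 (2021); arXiv:1704.06175.

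\bibitem[CL]{CL} G. R. Chambers and Y. Liokumovich, \emph{Converting homotopies to isotopies and dividing homotopies in half in an effective way}, Geom. Funct. Anal. 24 (2014); arXiv:1311.0779.

\bibitem[CR]{CR} G. R. Chambers and R. Rotman, \emph{Monotone homotopies and contracting discs on Riemannian surfaces}, arXiv:1311.2995, version of October 2016.

\bibitem[FK]{FK} S. Frankel and M. Katz, \emph{The Morse landscape of a Riemannian disk}, Ann. Inst. Fourier 43 (1993), 503--507.

\bibitem[LNR]{LNR} Y. Liokumovich, A. Nabutovsky and R. Rotman, \emph{Contracting the boundary of a Riemannian 2-disc}, arXiv:1205.5474.

\bibitem[Pa]{Pa} C. D. Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity of knots}, Ann. of Math. 66 (1957), 1--26.

\bibitem[P]{P} P. Papasoglu, \emph{Contracting thin disks}, arXiv:1309.2967.

\bibitem[W]{W} J. V. Whittaker, \emph{A mountain-climbing problem}, Canad. J. Math. 18 (1966), 873--882.

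\end{thebibliography}
\end{document}
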